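\documentclass[leqno]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\opt}{\mathrm{opt}}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\begin{document}

\title{Maximum Even Factors in $\tO(\min\{m\sqrt n,\,n^2\})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \emph{even factor} in a digraph is the arc set of a family of node-disjoint
paths and even cycles. Finding a largest one in an \emph{odd-cycle symmetric}
digraph generalizes non-bipartite matching and path matching. Babenko solved
this problem in $O(n^3\log n)$ time, where $n$ is the number of nodes.

We show that an augmentation can be found in linear time, which gives a
deterministic $O(mn)$-time algorithm for digraphs with $m$ arcs. From it we
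derive two Las Vegas algorithms. The first takes $O(m\sqrt n\log^2 n)$ expected
time, matching the Micali--Vazirani bound for matchings up to logarithmic
factors. The second takes $\tO(n^2)$ expected time, which is nearly linear for
dense digraphs.
\end{abstract}

\section{Introduction}

Cunningham and Geelen defined path matchings in~\cite{CG97} and the more
general \emph{even factors} in~\cite{CG01}. An even factor is a set of arcs
forming node-disjoint paths and even cycles. Maximizing its size is NP-hard in
general. The problem becomes tractable if the digraph is \emph{odd-cycle
symmetric}, that is, contains the reverse of each of its odd cycles. This case
includes non-bipartite matching. For min-max relations see
\cite{CG01,PS04,Pap07}.

The first combinatorial algorithm, due to Pap~\cite{Pap07}, takes $O(n^4)$
time. Babenko~\cite{Bab} reduced this to $O(n^3\log n)$, the best deterministic
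bound we know of. (Throughout, $n$ and $m$ are the numbers of nodes and arcs,
and $\tO$ hides factors polylogarithmic in~$n$.) Randomized algebraic methods
work in matrix multiplication time $O(n^\omega)$: the optimum size is the rank
of a Tutte-type matrix~\cite{CG01}, and Harvey~\cite{Har} constructs path
matchings within this bound.

Much more is known for matchings. The classical bound is
$O(m\sqrt n)$~\cite{MV80}. Recent preprints give randomized algorithms with
running times $n^{2+o(1)}$ (Li, Li, and Zhang~\cite{LLZ}) and $m^{1+o(1)}$
(OpenAI~\cite{OAI}). We know of no reduction that transfers these results to
even factors, and Babenko observed that there are obstacles even to an $O(mn)$
bound. We prove the following.

\begin{theorem}\label{th:main}
A maximum even factor in an odd-cycle symmetric digraph can be found
\begin{enumerate}
\item[\rm(a)] deterministically in $O(mn)$ time;
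\item[\rm(b)] in $O(m\sqrt n\log^2 n)$ expected time;
\item[\rm(c)] in $\tO(n^2)$ expected time.
\end{enumerate}
The randomized algorithms always return an optimal solution.
\end{theorem}

There are two difficulties. The first is that contracting an odd cycle in Pap's
algorithm may destroy the alternating forest. Pap then regrows the forest, and
Babenko rebuilds it inside a sparse subgraph. In Section~\ref{sec:search} we
grow the forest in an order that makes rebuilding unnecessary, as in Edmonds'
algorithm~\cite{Edm65}. This gives~(a).

The second difficulty arises when one tries to augment along many shortest
paths at once. Residual lengths distinguish an arc from its reverse, so the
arcs of shortest paths need not form an odd-cycle symmetric digraph. In
Section~\ref{sec:sparse} we use random symmetric weights in place of lengths.
We run the primal-dual method for weighted even factors \cite{KM04,Tak08} and
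show that its augmentations can be carried out in small digraphs. The analysis
uses the threshold argument behind the isolation lemma~\cite{MVV87}; see
\cite{BCMRR} for a related analysis of min-cost flows. The weights are built
from dyadic intervals, a device familiar from private counting~\cite{DNPR}.

In Section~\ref{sec:dense} we feed the search with sampled arcs. The
reweighting scheme, its martingale analysis, and the special treatment of large
blossoms are adapted from Li, Li, and Zhang~\cite{LLZ}, who build
on~\cite{Li}. Our search is what makes their method applicable to even factors.
We also replace their expander-based sampler by an elementary one.

Bound~(c) is optimal up to logarithmic factors when $m=\Theta(n^2)$. We do not
obtain $m^{1+o(1)}$ time for all densities; this remains open.

\section{Preliminaries}

We write $VG$ for the node set of a digraph~$G$, $\nu(G)$ for the largest size
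of an even factor, and $\df(G):=|VG|-\nu(G)$. Paths and cycles are simple and
directed, and their parity is that of the number of arcs. The expression $[P]$
is 1 if $P$ holds and 0 otherwise. The input digraph has no loops, parallel
arcs, or isolated nodes. We work on a RAM with words of logarithmic length.

The reverse of an arc $a$ is denoted by~$\bar a$. An arc is \emph{symmetric} if
its reverse is present, and \emph{one-way} otherwise. A cycle $\{a,\bar a\}$ is
a \emph{digon}. Contracting a node set drops the arcs inside it; all other arcs
keep their identities. Thus after contractions and deletions, $a$ is symmetric
only if the \emph{original} arc $\bar a$ is still present. A digraph is
odd-cycle symmetric if all arcs of its odd cycles are symmetric in this sense.

A node is a \emph{source} of an even factor $M$ if no arc of $M$ leaves it, and
a \emph{sink} if no arc of $M$ enters it. (The names refer to the ends of
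augmenting paths.) An even factor $N$ \emph{extends} $M$ if every source of $N$
is a source of $M$ and every sink of $N$ is a sink of~$M$. Call $M$
\emph{normal} if each of its cycles either is a digon or has a one-way arc.
Replacing the other cycles by digons makes $M$ normal without changing its
sources and sinks.

Suppose that we repeatedly contract odd cycles. The set of original nodes
represented by a node at any stage is a \emph{blossom}. Its size is odd, and
singletons are \emph{trivial} blossoms. An even factor has at most $|S|-1$ arcs
inside an odd set~$S$. It \emph{fits} $S$ if equality holds. The following
facts are standard, cf.~\cite{Pap07}.

\begin{lemma}\label{lm:blossom}
Let $S$ be a blossom in an odd-cycle symmetric digraph~$G$.
\begin{enumerate}
\item[\rm(i)] For any $s,t\in S$, the set $S$ can be partitioned into an even
$s$--$t$ path and digons. One can use only arcs of the contracted cycles and
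their reverses, and fit all blossoms from which $S$ was built.
\item[\rm(ii)] $G/S$ is odd-cycle symmetric.
\item[\rm(iii)] If $M$ fits $S$ then its image in $G/S$ is an even factor,
which is normal if $M$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the number of contractions. By~(ii), the last contracted cycle
consists of symmetric arcs. Join its nodes containing $s$ and $t$ in the
direction that gives an even path, pair the remaining nodes by digons, and
recurse into each node. This proves~(i). By~(i), an odd cycle of $G/S$ expands
to an odd cycle of~$G$, whence~(ii).

If $M$ fits $S$ then its arcs inside $S$ form one even path and some even
cycles, so the contraction preserves the parity of cycles. Every arc inside $S$
lies on an odd cycle by~(i) and is therefore symmetric. Hence normality is
preserved. \qed
\end{proof}

Part~(i) lets us \emph{lift} an even factor $N$ from a contracted digraph. In
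each blossom, $s$ is the head of the entering arc of $N$ and $t$ is the tail of
the leaving arc. If such an arc is missing then the choice is free. When a
current even factor $M$ fits the blossom, the default choice is the
corresponding end of the path of $M$ inside it. With this convention, the lift
of an extension of the image of $M$ extends~$M$. Lifting takes $O(n)$ time: to
locate $s$ and $t$ we walk up the nesting of blossoms, and each blossom is
passed once for its $s$ and once for its~$t$.

\section{A Linear-Time Search}\label{sec:search}

\subsection{Augmentations}

Let $M$ be a normal even factor in an odd-cycle symmetric digraph~$G$. The
search maintains a digraph $\Gamma$, obtained from $G$ by contracting blossoms
that $M$ fits. We also write $M$ for its image in~$\Gamma$.

Each node $v$ of $\Gamma$ has two copies, $v^1$ and~$v^2$. We maintain sets
$F_1,F_2\subseteq V\Gamma$, initially empty, and a rooted \emph{alternating
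forest} on $\{u^1\mid u\in F_1\}\cup\{v^2\mid v\in F_2\}$. If $u\in F_1$ then
either $u$ is a source and $u^1$ is a root, or $(u,v)\in M$ and the parent of
$u^1$ is~$v^2$. Each $v\in F_2$ has a \emph{forest arc} $f(v)=(u,v)\notin M$,
and the parent of $v^2$ is~$u^1$.

For $v\in F_2$, define $M_v$ as follows. Start with $M$, and for every $x^2$ on
the forest path from the root to $v^2$, add $f(x)$ and remove the arc of $M$
entering $x$, if any. In $M_v$ all in- and out-degrees are at most one.

A node of $\Gamma$ is \emph{outer} if it lies in $F_1$ only, \emph{inner} if it
lies in $F_2$ only, \emph{full} if it lies in both, and \emph{unreached}
otherwise. The arcs of $M$ and the forest arcs are called \emph{recorded}.
Outer nodes $y$ carry distinct \emph{stamps} $t(y)$. There are three
invariants.

\begin{numitem}\label{inv:feas}
For each $v\in F_2$, the set $M_v$ is an even factor.
\end{numitem}
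\begin{numitem}\label{inv:closed}
For each symmetric recorded arc $(u,v)$: if $v\in F_2$ then $u\in F_1$, and if
$v\in F_1$ then $u\in F_2$.
\end{numitem}
\begin{numitem}\label{inv:order}
If $(y',x)$ and $(x,y)$ are symmetric recorded arcs that are not reverse to
each other, and $y',y$ are outer, then $t(y')<t(y)$.
\end{numitem}

The search is a sequence of \emph{steps}. They use a subroutine
\textsc{Propagate}, which acts as long as some symmetric arc $(u,v)$
\emph{recorded before the current step} violates~(\ref{inv:closed}). If the
first implication fails then $(u,v)\in M$, and $u$ is added to~$F_1$. If the
second one fails then $u$ is added to $F_2$, and the reverse of $(u,v)$ becomes
$f(u)$. This reverse is not in $M$, since an arc of $M$ with tail in $F_1$
always has its head in~$F_2$. At the end of a step, the unreached nodes that
became outer receive stamps greater than all earlier ones, increasing in the
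direction of~$M$. (As we shall see, they lie on one path of~$M$ if there are
several of them.)

A node $u\notin F_1$ is \emph{pending} if it is a source or its arc of $M$
enters a node of~$F_2$. One kind of step adds a pending node to $F_1$ and calls
\textsc{Propagate}.

An arc $(u,v)$ of $\Gamma$ is \emph{open} if $u\in F_1$ and $v\notin F_2$. The
other kind of step \emph{scans} an open arc, see Algorithm~\ref{alg:scan}. It
uses the following partial map on outer nodes. Suppose that an outer node $y$
is entered by a symmetric arc $(x,y)\in M$ whose reverse is recorded. Suppose
also that $x$ is entered by a second recorded arc $(y',x)$, which is symmetric
and has an outer tail. Then put $\up(y):=y'$. In all other cases $\up(y)$ is
undefined. By~(\ref{inv:order}), $t(\up(y))<t(y)$.

\begin{algorithm}[t]
\caption{$\textsc{Scan}(a)$ for an open arc $a=(u,v)$}\label{alg:scan}
\begin{algorithmic}[1]
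\IF{$a$ is one-way or one of $u,v$ is not outer}
  \STATE Add $v$ to $F_2$ with $f(v):=a$; \textsc{Propagate}; \textbf{return}
  \label{ln:simple}
\ENDIF
\STATE Place two pointers at $u$ and $v$
\WHILE{the pointers differ and $\up(y)$ is defined for the one, $y$, of greater stamp}
  \STATE Move this pointer to $\up(y)$
\ENDWHILE
\IF{the pointers have met at a node $y$}
  \STATE Contract the odd cycle formed by $a$ and the two traversed routes
  \STATE Make the new node outer, with stamp $t(y)$
\ELSE
  \STATE Reversing $a$ if needed, assume the pointer of greater stamp started at $v$
  \STATE Add $v$ to $F_2$ with $f(v):=a$; \textsc{Propagate} \label{ln:first}
  \STATE If $u\notin F_2$, add $u$ to $F_2$ with $f(u):=\bar a$; \textsc{Propagate}
  \label{ln:second}
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:inv}
Every step preserves the forest structure and
{\rm(\ref{inv:feas})--(\ref{inv:order})}, and $M$ fits every contracted cycle.
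\end{lemma}

The proof is given in Appendix~\ref{sec:correct}. The steps may be taken in any
order. The search is \emph{complete} if there are no pending nodes and no open
arcs. Let $W_1,W_2\subseteq VG$ be the sets represented by $F_1,F_2$. All nodes
created by contractions lie in~$F_1$.

If $F_2$ contains a sink $v$ then $M_v$ lifts to an extension of $M$ with one
more arc. For a node of $F_1$, either it is a source or its arc of $M$ enters
some $v\in F_2$. Lifting $M$ or $M_v$, respectively, we get:
\begin{numitem}\label{eq:expose}
each $u\in W_1$ is a source of some even factor in $G$ whose other sources are
sources of $M$ and whose sinks are sinks of~$M$.
\end{numitem}

\begin{lemma}\label{lm:charge}
Suppose that no node is pending and $F_2$ contains no sink. Let $\mathcal L$ be
a set of outer nodes, and let $W_2'$ be the union of $W_2$ and the blossoms
in~$\mathcal L$. Define the \emph{charge} of an arc $(u,v)$ of $G$ by
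\[
d(u,v):=[u\in W_1]-[v\in W_2']-
[\text{$u,v$ lie in one outer node not in $\mathcal L$}].
\]
Then all arcs of positive charge are open, and every even factor $N$ in $G$
satisfies $d(N)\ge|N|-|M|-|\mathcal L|$, where $|M|$ is the size in~$G$.
\end{lemma}
\begin{proof}
The first assertion is immediate. An arc of $M$ in $\Gamma$ has its tail in
$F_1$ exactly when its head is in~$F_2$. So $M$ has
$|V\Gamma\setminus F_1|+|F_2|$ arcs in~$\Gamma$. Counting also the arcs inside
blossoms,
\[
|M|=|VG\setminus W_1|+|W_2|+\sum_{S\text{ outer}}(|S|-1).
\]
The degree and odd set constraints for $N$ now give
\[
|N|-d(N)\le|VG\setminus W_1|+|W_2'|+
\sum_{S\text{ outer},\ S\notin\mathcal L}(|S|-1)=|M|+|\mathcal L|,
\]
as required. \qed
\end{proof}

Taking $\mathcal L=\emptyset$, we see that a complete search either reaches a
sink or proves that $M$ is maximum.

\subsection{Complexity}

At most $2n$ nodes ever exist. Each joins $F_1$ and $F_2$ at most once and is
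entered by at most two recorded arcs. Every node left by a pointer is
contracted or becomes full in the same step. Hence there are $O(n)$ steps, and
together they take $O(n)$ operations. To find open arcs, examine each arc once
after its tail joins~$W_1$. An arc that has been examined never becomes open
again, except when its head is an inner node that gets contracted. At that
moment we queue the arcs entering this node for re-examination. Inner nodes are
trivial blossoms, so this happens at most once per arc.

It remains to find the current node containing a given node of~$G$. If $\up(y)$
is defined through $(x,y)\in M$, then the original ends of this arc were
reached in the same step. In that step we hang $y$ below $x$ in an auxiliary
tree, and hang $x$ below the original tail of the other recorded arc
entering~$x$, provided this arc is symmetric. All other newly reached nodes
hang below a dummy root. Proceeding in the direction of $M$, we only add
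leaves, and contractions unite sets along edges of this tree. For such a tree,
the set union algorithm of Gabow and Tarjan~\cite{GT85} takes $O(1)$ amortized
time per operation.

Thus in $O(m+n)$ time we either extend $M$ by one arc or prove it maximum.
This gives Theorem~\ref{th:main}(a). If the open arcs are supplied from
outside, a search takes $O(n)$ time.

\section{A Faster Algorithm for Sparse Digraphs}\label{sec:sparse}

The algorithm works in \emph{phases}. A phase receives a normal even factor
$M_0$ and a number $K$ with $\sqrt n\le K\le n$ and $\nu(G)-|M_0|\le K$. It
returns $M$ with $\nu(G)-|M|\le K/2$. We start with $M_0=\emptyset$ and $K=n$.
Once $K<\sqrt n$, we finish by single augmentations in $O(m\sqrt n)$ time.
Within a phase put
\[
D:=\lfloor\log_2n\rfloor+1,\qquad R:=\lceil K/\sqrt n\,\rceil,\qquad
C:=DR,\qquad \Lambda:=\lceil16Cn/K\rceil .
\]

\subsection{Random Weights}

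A \emph{link} is a one-way arc or a pair $\{a,\bar a\}$. We want every link to
have a random weight, and we want $M_0$ to have maximum weight. Independent
weights would not do, since their alternating sums along a long path of $M_0$
can be large.

All variables $\xi$ below are independent and uniform in $\{0,\dots,R-1\}$. The
symmetric arcs of $M_0$ form digons and paths. Write each such maximal path as
$v_{\ell+1},v_\ell,\dots,v_1$ in the direction of $M_0$, and each digon as
$v_2,v_1$, with $\ell=1$. For each of them, take a variable $\xi_I$ for every
dyadic interval $I=\{j2^k+1,\dots,(j+1)2^k\}\subseteq\{1,\dots,\ell\}$, and put
\[
\pi(v_i):=C+(-1)^i\sum_{I\ni i}\xi_I .
\]
Put $\pi(v):=C$ for the remaining nodes. Then $0<\pi<2C$, and $\pi(v)=C$ unless
$v$ is entered by a symmetric arc of~$M_0$. For a link $e$ with ends $u,v$ put
\[
\omega(e):=\begin{cases}
\pi(u)+\pi(v)&\text{if $e$ contains a symmetric arc of $M_0$,}\\
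3C+\xi_e&\text{if $e$ is a one-way arc of $M_0$,}\\
-\xi_e&\text{otherwise.}
\end{cases}
\]
An arc $(u,v)$ of $e$ gets the weight
\[
w(u,v):=\omega(e)-2C\,[u\text{ is a source of }M_0]-C\,[v\text{ is a sink of }M_0].
\]
Then $|w|\le4C$, and every odd cycle has the same weight as its reverse.

\begin{lemma}\label{lm:shift}
Each variable affects the weights of at most two links. For each link $e$, one
can increase $\omega(e)$ by one, keeping all other link weights, by adding to
the variables a fixed $\{0,\pm1\}$-vector with at most $D$ nonzero entries.
\end{lemma}
\begin{proof}
The variable $\xi_I$ cancels on the links with both ends in~$I$. For the link
of $M_0$ joining $v_i$ and $v_{i+1}$, partition $\{1,\dots,i\}$ into at most
$D$ dyadic intervals and add $(-1)^i$ to their variables. Every other link has
its own variable. \qed
\end{proof}

For an integer $\lambda$ put $w_\lambda(N):=w(N)+\lambda|N|$, and call the even
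factors maximizing $w_\lambda$ \emph{$\lambda$-optimal}. If $M$ is
$\Lambda$-optimal then $\nu(G)-|M|\le8Cn/\Lambda\le K/2$. So it suffices to
find such an~$M$.

\subsection{Augmentations}

We raise $\lambda$ from $0$ to $\Lambda$ by one per \emph{round}. Besides $M$,
we keep a nested family of nontrivial blossoms and nonnegative integers
$p(v)$, $q(v)$, $z(S)$ for nodes $v$ and blossoms~$S$. The \emph{slack} of an
arc $(u,v)$ is
\[
p(u)+q(v)+\sum_{S\ni u,v}z(S)-w(u,v)-\lambda ,
\]
and an arc of slack zero is \emph{tight}. At the start of each round:
\begin{numitem}\label{inv:dual}
all slacks are nonnegative; the arcs of $M$, the arcs of the blossom cycles,
and the reverses of the latter are tight; $M$ fits all blossoms; $p=0$ on
sources and $q=0$ on sinks; $z>0$ on maximal blossoms.
\end{numitem}
Let $\Delta:=\sum_v(p(v)+q(v))+\sum_Sz(S)(|S|-1)$. Summing slacks over an even
factor $N$ gives
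\begin{equation}\label{eq:duality}
w_\lambda(N)\le\Delta-\sum_{u\text{ source of }N}p(u)-\sum_{v\text{ sink of }N}q(v),
\end{equation}
with equality if $N$ consists of tight arcs and fits all blossoms. In
particular, $M$ is $\lambda$-optimal.

Initially $M=M_0$ and there are no blossoms. Put $p:=0$ on sources and $q:=0$
on sinks. For $(u,v)\in M_0$ put $q(v):=\pi(v)$ and $p(u):=w(u,v)-\pi(v)$. The
last value is $\pi(u)$ for a symmetric arc and at least $2C$ for a one-way arc.
Therefore
\[
p(u)\ge\pi(u)-2C[u\text{ is a source}],\qquad
q(v)=\pi(v)-C[v\text{ is a sink}]
\]
for all $u,v$. So the reverses of the arcs of $M_0$ have nonnegative slack. The
remaining arcs have $w\le0$, and (\ref{inv:dual}) holds.

Consider a round. An odd cycle and its reverse have the same total slack, so
the tight arcs form an odd-cycle symmetric digraph. Contract its maximal
blossoms, call the result $H$, and make the image of $M$ normal. We extend this
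image to a maximum even factor of $H$, as described below. Then we make it
normal, lift it to the new $M$, and run a complete search in~$H$. The search
reaches no sink. Add its blossoms to the family with $z=0$, regard $W_1,W_2$ as
subsets of $VG$, and update as follows:
\begin{itemize}
\item increase by one $\lambda$, $p(u)$ for $u\notin W_1$, and $q(v)$ for
$v\in W_2$;
\item increase $z$ by one on nontrivial outer blossoms, and decrease it by one
on nontrivial inner blossoms (these are nodes of $H$, so they have $z>0$);
\item while a maximal blossom has $z=0$, remove it from the family.
\end{itemize}
Slacks inside the nodes of the search digraph do not change. The slack of any
other arc changes by $[v\in W_2]-[u\in W_1]$. This is nonnegative on tight arcs,
since none is open, and is zero on~$M$. Sources lie in $W_1$ and sinks lie
outside~$W_2$. Hence (\ref{inv:dual}) is preserved.

Everything except the maximization in $H$ takes $O(m)$ time per round. For the
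maximization we first \emph{prune} $H$. Run a complete search in $H$ for the
current $M$, without stopping at sinks. Contract in $H$ only the blossoms that
end up as outer nodes. Then delete every arc that is not in $M$ and has its
tail outside~$W_1$. Call the result~$H'$.

\begin{lemma}\label{lm:prune}
$H'$ is odd-cycle symmetric and $\df(H')=\df(H)$.
\end{lemma}
\begin{proof}
Regard $W_1,W_2$ as sets of nodes of~$H'$. Before the deletions, every arc with
tail in $W_1$ has its head in~$W_2$. After them, the converse holds as well.

An odd cycle $c_1,\dots,c_k$ of $H'$ has an arc outside $M$, so it meets~$W_1$.
If $c_i\in W_1$ then the reverse of $(c_{i-1},c_i)$ shows that
$c_{i-1}\in W_2$, and hence $c_{i-2}\in W_1$. As $k$ is odd, the whole cycle
lies in $W_1$, and its reverse survives.

Lifting gives $\df(H)\le\df(H')$. Conversely, let $N$ be an even factor in~$H$.
Keep only its arcs with tails in~$W_1$. None of these enters an outer blossom
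$S$ from outside. For each such $S$, discard the arcs inside $S$ and all but
one of the arcs leaving it. This loses at most $|S|-1$ arcs and leaves an even
factor of~$H'$. Now add the arc of $M$ leaving each node outside~$W_1$. These
arcs have heads outside $W_2$ and lie on no odd cycle of~$H'$. We get an even
factor of $H'$ with at least $|N|-\sum_S(|S|-1)$ arcs. \qed
\end{proof}

Next, prune $H'$ in the same way with all directions reversed. The result is
the \emph{core}. By Lemma~\ref{lm:prune} it suffices to extend the image of $M$
to a maximum even factor of the core. An arc $a$ of the core is \emph{free} if
neither $a$ nor $\bar a$ is in~$M$.

\begin{lemma}\label{lm:core}
If the core has $U$ free arcs and $k$ augmentations are needed, then they can
be done in $O(m+(k+1)U)$ time.
\end{lemma}
\begin{proof}
A weakly connected component without free arcs is spanned by one path or cycle
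of~$M$. It admits at most one augmentation and is solved in linear time. In the
other components, mark the ends of the free arcs and of the paths of~$M$. There
are $O(U)$ marks, and they cut $M$ into $O(U)$ stretches.

Let $a_1,\dots,a_\ell$ be a stretch with $\ell\ge6$. Its interior nodes meet
only these arcs and their reverses. For an extension $N$ of $M$ put
$g_i:=[a_i\in N]$ and $h_i:=[\bar a_i\in N]$. Then
$g_i+h_{i+1}=g_{i+1}+h_i=1$, so both sequences have period two. Thus $N$
traverses the stretch forwards, traverses it backwards, or has digons on its
alternate links.

Replace the stretch by one of length 4 or 5, of the same parity. Give its
odd-numbered arcs reverses if all odd-numbered $a_i$ had them, and likewise for
even numbers. This preserves odd-cycle symmetry and gives a bijection between
the extensions of $M$ that shifts sizes by a constant. The resulting digraph
has size $O(U)$, and $k+1$ searches in it suffice. \qed
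\end{proof}

\subsection{Complexity}

Fix $\lambda$. Let $\opt$ be the maximum of $w_\lambda$ over all even factors
of~$G$. Let $\opt_u$ and $\opt^v$ be the maxima over those having $u$ as a
source and those having $v$ as a sink, respectively. Call an arc $(u,v)$
\emph{critical} if some $\lambda$-optimal even factor avoids its link and
\begin{equation}\label{eq:critical}
w(u,v)+\lambda+\opt_u+\opt^v=2\,\opt .
\end{equation}
This notion depends only on the weights, not on the run of the algorithm.

\begin{lemma}\label{lm:critical}
Every free arc of the core in round $\lambda$ is critical.
\end{lemma}
\begin{proof}
Let $u,v$ be the ends of the arc in~$G$. The lift of the image of $M$ is
$\lambda$-optimal and avoids its link. The arc survived the first pruning, so
(\ref{eq:expose}) applies to the node of $H$ containing~$u$. Lift the resulting
even factor to $G$ so that $u$ is a source. The lift is tight and fits all
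blossoms. Its other sources have $p=0$ and its sinks have $q=0$. Hence
(\ref{eq:duality}) gives $\opt_u=\opt-p(u)$. In the same way the second pruning
gives $\opt^v=\opt-q(v)$. Finally, the arc is tight and lies in no blossom, so
$w(u,v)+\lambda=p(u)+q(v)$. \qed
\end{proof}

Let $s_\lambda$ be the difference between the largest and the smallest size of
a $\lambda$-optimal even factor. Round $\lambda$ makes at most $s_\lambda$
augmentations. No $\lambda$-optimal even factor is larger than a
$(\lambda+1)$-optimal one. Initially $p>0$ on all tails of $M_0$, so by
(\ref{eq:duality}) each $0$-optimal even factor has at least $|M_0|$ arcs.
Therefore
\begin{equation}\label{eq:sum}
\sum_{\lambda\ge0}s_\lambda\le K .
\end{equation}

We must rule out that large cores and many augmentations tend to occur
together. For this we use the M-concavity theorem of Kobayashi and Takazawa.
For an even factor $N$, let $\chi(N):=\bigcup_{(u,v)\in N}\{u^1,v^2\}$.

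\begin{theorem}[\cite{KT09}]\label{th:KT}
Suppose that every odd cycle of a digraph with arc weights $c$ has a reverse of
the same weight. Let $N,N'$ be even factors and
$\alpha\in\chi(N)\bigtriangleup\chi(N')$. Then there are
$\beta\in\chi(N)\bigtriangleup\chi(N')$, $\beta\ne\alpha$, and even factors
$L,L'$ such that $\chi(L)=\chi(N)\bigtriangleup\{\alpha,\beta\}$,
$\chi(L')=\chi(N')\bigtriangleup\{\alpha,\beta\}$, and
$c(L)+c(L')\ge c(N)+c(N')$.
\end{theorem}

\begin{lemma}\label{lm:stable}
An arbitrary change of the weight of one link changes $s_\lambda$ by at most~8.
\end{lemma}
\begin{proof}
Deleting all arcs that leave a node $u$ preserves the hypothesis of
Theorem~\ref{th:KT}. Let $N$ and $N'$ be any $\lambda$-optimal even factors
before and after the deletion. If $u^1\notin\chi(N)$ then both are optimal for
both problems. Otherwise apply the theorem with $\alpha=u^1$. Then $L$ is
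optimal after the deletion, $L'$ is optimal before it, and their sizes differ
by at most one from $|N|$ and $|N'|$, respectively. So the deletion changes
$s_\lambda$ by at most~2. After doing this for both ends of the link, its
weight no longer matters. \qed
\end{proof}

\begin{lemma}\label{lm:isolate}
For every arc $a$,
$\;\mathbb E\bigl((s_\lambda+1)\,[a\text{ is critical}]\bigr)\le
\frac DR(\mathbb E s_\lambda+25)$.
\end{lemma}
\begin{proof}
The vector of variables is uniform in an integer box. Let $\delta$ be the
vector given by Lemma~\ref{lm:shift} for the link $e$ of~$a$. Partition the box
into maximal progressions with difference~$\delta$. Along a progression only
$\omega(e)$ changes, and the left side of (\ref{eq:critical}) strictly
increases. At points where $a$ is critical, the right side is twice the optimum
of $G-e$, which is constant. So each progression has at most one such point.

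Map this point to the last point of its progression. The map is injective, and
by Lemma~\ref{lm:stable} it changes $s_\lambda$ by at most~8. All last points
lie in the union of at most $D$ faces of the box, each obtained by fixing one
variable. A face has probability $1/R$. By Lemmas~\ref{lm:shift}
and~\ref{lm:stable}, the mean of $s_\lambda$ over a face is at most
$\mathbb Es_\lambda+16$. The bound follows. \qed
\end{proof}

By Lemmas~\ref{lm:core}, \ref{lm:critical}, \ref{lm:isolate}
and~(\ref{eq:sum}), the expected time of a phase is
\[
O\Bigl(m\Lambda+\frac{mD}{R}(K+\Lambda)\Bigr)=
O\Bigl(m\sqrt n\log n+\frac{mn\log^2n}{K}\Bigr).
\]
Summing over $K=n,n/2,\dots$ down to $\sqrt n$ proves
Theorem~\ref{th:main}(b).

\section{A Faster Algorithm for Dense Digraphs}\label{sec:dense}

\subsection{Augmentations}

A search needs only $O(n)$ open arcs. Following~\cite{LLZ}, we find them by
sampling from a cut. The data structure is described in
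Appendix~\ref{sec:sampler}.

\begin{lemma}\label{lm:sampler}
Consider an initially edgeless simple undirected graph on $O(n)$ nodes, with a
cut and with edge weights $2^{-i}$, $0\le i\le O(\log n)$. One can support
inserting or deleting an edge, moving a node across the cut, and sampling an
edge of the cut with probability proportional to its weight (or reporting that
there is none). Any adaptive sequence of at most $T$ operations takes
$\tO(n+T)$ expected time.
\end{lemma}

Start with $M=\emptyset$. There is one phase for each power of two $K\le n$, in
decreasing order. Its aim is to reduce $\nu(G)-|M|$ from below $2K$ to
below~$K$. At the start of a phase put $x_a:=1$ for all arcs. Each arc
$a=(u,v)$ is stored in the sampler as an edge $\{u^1,v^2\}$ of weight $1/x_a$.

The phase runs searches, each starting from the current $M$ made normal.
Pending nodes are always processed first. When a sink joins $F_2$, we augment
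and start a new search. Let $\mathcal L$ be the set of outer nodes that
represent more than $n/K$ nodes of $G$, so $|\mathcal L|<K$. In the notation of
Lemma~\ref{lm:charge}, one side of the cut is
$\{u^1\mid u\in W_1\}\cup\{v^2\mid v\in W_2'\}$. All arcs of nonzero charge
cross this cut. When the search needs an arc, we sample an arc $a$ and act
according to its charge:
\begin{itemize}
\item if $d(a)=1$, scan $a$ and put $x_a:=1$;
\item if $d(a)=-1$, double $x_a$, and if now $x_a\ge n^4$, \emph{drop} $a$ from
the sampler for the rest of the phase;
\item if $d(a)=0$, remove $a$ from the sampler until this search ends.
\end{itemize}
In the last case $a$ lies inside an outer blossom not in $\mathcal L$, and its
charge stays zero for the rest of the search.

The phase ends after $K$ augmentations, or when the cut is empty. After the last
phase we run deterministic searches until $M$ is proved maximum. So the output
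is always correct.

\subsection{Complexity}

A phase has at most $K$ searches. In each of them $O(n)$ samples have charge~1.
At most $n^2/K$ samples have charge~0, since the blossoms containing a given
node form a chain and we count only those of size at most $n/K$. A value $x_a$
doubles $O(\log n)$ times between resets. Hence a phase draws at most
$T=O(n^2\log n)$ samples.

During a search, a node $u^1$ changes sides at most once. A node $v^2$ does so
at most three times: when $v$ becomes inner, when it is contracted, and when
its blossom becomes full or joins~$\mathcal L$. By Lemma~\ref{lm:sampler}, a
phase takes $\tO(n^2)$ expected time.

\begin{lemma}
If $\nu(G)-|M|<2K$ at the start of a phase, then $\nu(G)-|M|<K$ at its end with
probability $1-O(n^{-2}\log n)$.
\end{lemma}
\begin{proof}
Fix a maximum even factor $N$ and put $\Phi:=\sum_{a\in N}x_a$. Observe the
phase until it ends, or $\nu(G)-|M|<K$, or $\Phi\ge n^4$. Before this moment no
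arc of $N$ has been dropped, and Lemma~\ref{lm:charge} gives $d(N)>0$ whenever
we sample. In particular, the cut is not empty.

Let $\sigma$ be the total weight of the cut. An arc $a$ of the cut is drawn
with probability $1/(\sigma x_a)$. Then $x_a$ changes by $x_a$ if $d(a)=-1$,
and by $1-x_a$ if $d(a)=1$. So the expected change of $\Phi$ is at most
$1-d(N)/\sigma\le1$. At the stopping moment $\mathbb E\Phi\le n+T$, and hence
$\Phi\ge n^4$ with probability at most $(n+T)/n^4$. In the remaining case the
phase cannot end on an empty cut while $\nu(G)-|M|\ge K$, and $K$ augmentations
also achieve the aim. \qed
\end{proof}

Thus with probability $1-O(n^{-2}\log^2n)$ a single deterministic search is
needed at the end. Otherwise these searches take $O(mn)$ time. This proves
Theorem~\ref{th:main}(c).

\appendix
\bigskip\noindent{\bf\Large Appendix}

\section{Correctness}\label{sec:correct}

We prove Lemma~\ref{lm:inv}. Consider one step. Unless stated otherwise, node
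types refer to its beginning. An \emph{old} arc is a symmetric arc recorded at
that time. By the forest structure and~(\ref{inv:closed}), an old arc $(u,v)$
has $u\in F_1$ if and only if $v\in F_2$, and $v\in F_1$ implies $u\in F_2$.
So only the following old arcs exist:
\begin{equation}\label{eq:types}
\begin{array}{lll}
\text{full}\to\text{full},\quad&\text{full}\to\text{inner},\quad&
\text{outer}\to\text{inner},\\
\text{inner}\to\text{outer},\quad&\text{inner}\to\text{unreached},\quad&
\text{unreached}\to\text{unreached}.
\end{array}
\end{equation}
Those in the second line belong to~$M$. Since $M$ is normal, the old arcs that
meet unreached nodes form digons and paths, and only the first node of such a
path can be reached. Consequently the old arcs between non-full nodes form a
bipartite graph.

\begin{lemma}\label{lm:cycle}
Suppose that the step makes no contraction and adds $r$ to~$F_2$. Then an odd
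cycle $Z$ in $M_r$ avoids the full nodes, the step is a scan, and $Z$ contains
the scanned arc or its reverse.
\end{lemma}
\begin{proof}
All arcs of $Z$ are symmetric, and no new forest arc enters a full node. So if
$Z$ meets a full node then, tracing it backwards and using~(\ref{eq:types}), we
find that it consists of old arcs. Then $Z$ lies in $M$ or in $M_{r'}$, where
$(r')^2$ is the last second copy on the forest path to $r^2$ that existed
before the step. This contradicts~(\ref{inv:feas}). The arcs created by
\textsc{Propagate} are reverses of old arcs, so the rest follows from
bipartiteness. \qed
\end{proof}

\textsc{Propagate} restores (\ref{inv:closed}) on old arcs. It also holds on
the forest arcs that \textsc{Propagate} creates, because their reverses are
recorded and a recorded arc with tail in $F_1$ has its head in~$F_2$. There are
three cases.

\paragraph{Case 1: a pending node is added, or a scan ends at
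line~\ref{ln:simple}.}
Propagation moves backwards along old arcs from the node that was added. By
(\ref{eq:types}), it affects unreached nodes only if this initial node is
unreached. If the initial node lies on a digon of $M$, then it is not pending,
so it joins $F_2$; its mate joins $F_1$, and nothing else happens. Otherwise it
lies on a path of old arcs of $M$, possibly trivial. Going backwards from it,
the unreached nodes of this path join $F_1$ and $F_2$ alternately. The nodes
after it are untouched. Any inner or outer node that is affected becomes full.

Suppose that a scanned arc $a=(u,v)$ is symmetric and $u$ is not full. Then $u$
is outer and $v$ is unreached. As $v$ does not join $F_1$, the arc $a$
satisfies~(\ref{inv:closed}). If $v$ lies on a digon then adding $a$ keeps the
above graph bipartite. Otherwise the symmetric arcs of $M_r$ lead from $v$ only
to untouched unreached nodes, and never to~$u$. So $a$ lies on no odd cycle
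of~$M_r$. If $a$ is one-way or $u$ is full, or if no arc is scanned, there is
nothing more to check. By Lemma~\ref{lm:cycle}, (\ref{inv:feas}) holds.

For (\ref{inv:order}), take arcs $(y',x)$ and $(x,y)$ as in that statement,
after the step. Then $(x,y)\in M$. If $y$ was outer before, then $x$ was inner,
both arcs are old, and $y'$ was outer too. If only $y$ is newly outer then its
stamp is greater. Let both be newly outer. If $(y',x)$ were a forest arc, it
would be the reverse of the arc of $M$ leaving $x$, which is excluded. So
$(y',x)\in M$, and $t(y')<t(y)$ by the choice of stamps.

\paragraph{Case 2: the pointers meet at $y_0$.}
We always move the pointer of greater stamp, so the two routes share
only~$y_0$. They are even, and with $a$ they form an odd cycle. Let $S$ be its
node set. By the definition of $\up$, each inner node of $S$ is entered by two
recorded arcs and left by one, all inside~$S$. Each outer node of
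$S\setminus\{y_0\}$ is entered by an arc of $M$ inside~$S$. Hence $M$ and all
sets $M_r$ fit~$S$.

Exactly one node $b\in S$ is not left by an arc of $M$ inside $S$, and $b$ is
outer. Every forest node belonging to $S$, except $b^1$, has its parent in~$S$.
So these forest nodes form a subtree rooted at~$b^1$. We shrink it to the first
copy of the new node. For $r\notin S$, the new $M_r$ is the image of the old
one. Lemma~\ref{lm:blossom}(iii) gives (\ref{inv:feas}) and normality.

The recorded arcs between $S$ and its complement meet only outer nodes of $S$,
so (\ref{inv:closed}) persists. An arc of $M$ can enter $S$ only at $y_0$,
which has the least stamp in~$S$. So (\ref{inv:order}) persists too.

\paragraph{Case 3: the pointers do not meet.}
All affected nodes become full, including $u$ and~$v$. So (\ref{inv:closed})
and (\ref{inv:order}) hold. Suppose that $M_r$ contains an odd cycle $Z$ for
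some newly added~$r$. We trace $Z$ backwards from the tail of $a$ or $\bar a$,
whichever it contains. By Lemma~\ref{lm:cycle} and~(\ref{eq:types}), the trace
alternates between outer and inner nodes until it arrives at the head of that
arc. We show that it never arrives.

First let $r$ be added at line~\ref{ln:first}. After $u^1$, the forest path to
$r^2$ passes $y_0^2,x_0^1,y_1^2,x_1^1,\dots$, where $y_0=v$,
$(x_i,y_i)\in M$, and $(y_{i+1},x_i)$ is old. By~(\ref{inv:order}) the stamps
of the $y_i$ decrease. Consider two backward moves of the trace, from an outer
node $y\ne v$ through $x$ to~$y'$. The arc $(y',x)$ is old.
\begin{itemize}
\item[(A)] If $y$ is none of the $y_i$ then $(x,y)\in M$. As $Z$ is not a
digon, $t(y')<t(y)$. Moreover $y'=\up(y)$ whenever $\up(y)$ is defined.
\item[(B)] If $y=y_i$ then $x=x_{i-1}$. Either $t(y')<t(y_{i-1})$, or $(y',x)$
is the reverse of $(x_{i-1},y_{i-1})$. In the latter case $y'=y_{i-1}$ and
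$\up(y_{i-1})=y_i$.
\end{itemize}

Let $y^*$ be the final position of the pointer that started at $v$, so
$\up(y^*)$ is undefined. Let $L$ be the set of outer nodes with stamps less
than $t(y^*)$. Whenever $\up(y_i)$ is defined, it is the only candidate for
$y_{i+1}$. So the $y_i$ follow the route from $v$ to $y^*$, and any further
ones lie in~$L$.

The other pointer ends in~$L$. Its earlier positions are neither in $L$ nor on
the route from $v$, so they are not among the~$y_i$. By~(A), the trace from $u$
follows this pointer into~$L$. It cannot leave $L$ by~(A). It could leave by
(B) only if $y'=y_{i-1}=y^*$ and $\up(y^*)$ were defined. As $v\notin L$, the
trace never arrives at~$v$.

Now let $r$ be added at line~\ref{ln:second}. Let $Y$ be the set of outer nodes
added to $F_2$ at line~\ref{ln:first}. Then $v\in Y$ and $u\notin Y$, and the
forest path to $r^2$ contains no $y^2$ with $y\in Y$. So from $y\in Y$ the
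trace moves backwards along two old arcs. The first propagation has put the
resulting outer node in $Y$ as well. Thus the trace from $v$ never arrives
at~$u$. This proves (\ref{inv:feas}) and Lemma~\ref{lm:inv}. \qed

\section{Sampling from a Cut}\label{sec:sampler}

We prove Lemma~\ref{lm:sampler}. The construction combines the logarithmic
method~\cite{BS80} with splitting along sparse cuts when sampling fails, in the
spirit of~\cite{HK99}.

Choose $h=O(\log n)$ so that there are always at most $2^h$ edges. The edges of
each weight are kept in buckets $0,\dots,h$, and bucket $j$ holds at most $2^j$
edges. Each bucket is partitioned into node-disjoint subgraphs, called
\emph{clusters}. To insert an edge, find the least $j$ such that it and the
contents of buckets $0,\dots,j$ fit into bucket~$j$. Move them all there as one
cluster. A deleted edge is just removed from its cluster.

The \emph{volume} of a side of the cut in a cluster $Q$ is the number of edge
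ends of $Q$ on that side. Let $\mu(Q)$ be the smaller of the two volumes. A
node lies in $O(\log^2n)$ clusters. So balanced trees maintain the volumes, and
support the random choices below, in $\tO(1)$ time per moved node or edge.

To sample, repeat the following \emph{trial}. If all $\mu(Q)$ are zero, report
that the cut is empty. Otherwise choose $Q$ with probability proportional to
$\mu(Q)$ times its edge weight. Choose uniformly one of the $\mu(Q)$ edge ends
on its smaller side, and accept the edge if it crosses the cut. A crossing edge
has exactly one such end, so an accepted edge has the required distribution.

Put $\varphi:=1/(24h(h+1))$ and call $Q$ \emph{sparse} if fewer than
$\varphi\mu(Q)$ of its edges cross. At the end of the trial, with probability
$1/\mu(Q)$, inspect the whole smaller side of~$Q$. If $Q$ is sparse, delete its
crossing edges, split it into its two sides, and insert these edges again.
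Apart from insertions, a trial takes $\tO(1)$ expected time.

Let $|Q|$ be the number of edges in $Q$ and $j(e)$ the bucket of~$e$. Consider
the potential
\[
\Psi:=\sum_Q|Q|\log_2|Q|+3h\sum_e\bigl(h-j(e)\bigr)\ \ge\ 0 .
\]
Deletions and node moves do not increase~$\Psi$. Regard a new edge as a cluster
in bucket $-1$; this adds $3h(h+1)$. A merge into bucket $j$ moves more than
$2^{j-1}$ edges up, by the minimality of $j$, and raises the first sum by at
most $h2^j$. So it lowers $\Psi$ by at least $h2^{j-1}$, which pays for the
merge up to a factor $\tO(1)$.

When $Q$ is split, the smaller part keeps at least $\mu(Q)/4$ edges and at most
$|Q|/2$. So the first sum drops by at least $\mu(Q)/4$, while the reinsertions
add at most $\mu(Q)/8$. Hence a trial on a sparse cluster lowers $\Psi$ by at
least $1/8$ in expectation. A trial on any other cluster accepts with
probability at least~$\varphi$. So $T$ operations need $\tO(T)$ trials in
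expectation, and the lemma follows. \qed

\end{document}
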